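\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\Kc}{K_{\mathrm{crit}}}
\newcommand{\Xc}{\mathscr X_{\mathrm{crit}}}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vG}{\mathbf G}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\vk}{\mathbf k}
\newcommand{\vr}{\boldsymbol\rho}
\DeclareMathOperator{\re}{Re}
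\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A delay Painlev\'e II equation for products of random matrices]
{A delay Painlev\'e II equation for products of random matrices in the critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest singular values of a product of $M$ Ginibre matrices of size $N\times N$ are described, as $M/N\to\alpha>0$, by the critical determinantal process. Berezin and Strahov expressed the law of its rightmost particle through a function $u$ defined by a Riemann--Hilbert problem, and asked for differential equations for $u$. We settle this question for every $\alpha>0$. The function $u$ satisfies no algebraic differential equation. It does satisfy a closed equation with delay $\alpha$, which degenerates to Painlev\'e II as $\alpha\to0$, and it is the only positive solution of this equation on the real line. No boundary or growth condition is needed. We also obtain the complete left-tail expansion of $u$, and we characterize the generating function of the process on any finite collection of intervals by a coupled delay system.
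\end{abstract}

\maketitle

\section{Introduction}
The theorem of Tracy and Widom~\cite{TW} on the Airy process has two parts. The first is an integral formula for the law of the rightmost particle. The second identifies the integrand through a distinguished solution of the second Painlev\'e equation, the one studied by Hastings and McLeod~\cite{HM}. It is the second part that describes the law without reference to any operator.

Products of random matrices lead to a one-parameter deformation of the Airy process. The squared singular values of a product of Ginibre matrices are determinantal, see Akemann, Kieburg, and Wei~\cite{AKW}. If the number of factors grows proportionally to the size, a new process appears at the soft edge, as found by Akemann, Burda, and Kieburg~\cite{ABK} and by Liu, Wang, and Wang~\cite{LWW}. This \textit{critical process} also governs more general products and Brownian motion on $GL(N,\C)$ (Ahn~\cite{Ahn}), and the top eigenvalue of the GUE with an equally spaced source (Rahman~\cite{Rahman}). Its rigidity and number variance are studied in Berezin~\cite{Berezin}.

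Berezin and Strahov~\cite{BS} proved the first part of the Tracy--Widom theorem for the critical process. Their integrand $u$ is read off from a $2\times2$ Riemann--Hilbert problem. The jump matrix contains the gamma function, so the usual construction of a Lax pair with rational coefficients breaks down, and in~\cite[Section 4.7]{BS} they left open the problem of finding differential equations for $u$.

In this paper we supply the second part. The functional equation of the gamma function implies that translating the kernel by $\alpha$ changes it, up to conjugation, by an operator of rank one. This gives a closed equation for $u$ with delay $\alpha$. The equation involves both advanced and retarded arguments, so it is not evident that it determines anything. We prove that positivity alone singles out $u$ among its solutions. We also prove that the delay cannot be removed, since $u$ satisfies no algebraic differential equation of any order.

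The paper is arranged in the following way. \textbf{Section~\ref{S2}} recalls the critical process and the theorem of Berezin and Strahov. Our results are stated in \textbf{Section~\ref{S3}} and are compared with earlier work in \textbf{Section~\ref{S4}}. The remaining sections contain the proofs. \textbf{Section~\ref{S5}} treats the two functions from which the kernel is built. The delay system is derived in \textbf{Section~\ref{S6}}, and its solution is characterized in \textbf{Section~\ref{S7}}. In \textbf{Section~\ref{S8}} we analyze arbitrary positive solutions of the scalar equation, which leads to the main theorem in \textbf{Section~\ref{S9}}. Differential transcendence is established in \textbf{Section~\ref{S10}}.

\section{The critical determinantal process}\label{S2}
Let $\Pi$ be a product of $M$ independent $N\times N$ matrices with i.i.d. standard complex Gaussian entries. Suppose that $N\to\infty$ and $M/N\to\alpha>0$. By~\cite{LWW}, the correlation kernel of the eigenvalues of $\log(\Pi^*\Pi)$, centered at $(M+1)(\log N-1/(2N))$, converges to
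\begin{equation}\label{Kcrit}
\Kc(x,y)=\frac{1}{(2\pi i)^2}\int_{\tilde\gamma}ds\int_\gamma dt\,
\frac{\Gamma(t)}{\Gamma(s)}\,\frac{e^{\alpha s^2/2-ys}}{e^{\alpha t^2/2-xt}}\,\frac1{s-t}.
\end{equation}
Here $\tilde\gamma$ is the line $\re s=1$ directed upwards, and $\gamma$ runs counterclockwise around $(-\infty,0]$ at distance $1/2$. We write $\Xc$ for the determinantal process with this kernel, and $\cP(a)$ for the probability that $\Xc$ has no particle in $(a,+\infty)$. The result we build on is the following.

\begin{thm}[{Berezin and Strahov~\cite[Theorem 3.4, and Lemma 7.1 with its proof]{BS}}]\label{ThmBS}
The function $\cP$ is positive on $\R$ and extends to an entire function. It has the form
\begin{equation}\label{TWformula}
\cP(a)=\exp\Big(-\int_a^{\infty}(x-a)u(x)\,dx\Big),
\end{equation}
where $u$ is expressed through the solution of a $2\times2$ Riemann--Hilbert problem on $\gamma\cup\tilde\gamma$. As $x\to+\infty$, one has $u(x)=u_0(x)(1+O(x^{-1}\log^2x))$, where
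\begin{equation}\label{u0}
u_0(x)=\frac{\exp\big(-\frac1{2\alpha}\big(x^2+\log^2\frac x\alpha\big)\big)}{\sqrt{2\pi\alpha}\;\Gamma(x/\alpha)}.
\end{equation}
\end{thm}

Only the positivity and the analyticity of $\cP$ are used in our proofs. Throughout the paper $\alpha>0$ is arbitrary and fixed, and constants may depend on it.

\section{Main results}\label{S3}
Set $k(x)=e^{-x-\alpha/2}$ and
\begin{equation}\label{fg}
f(x)=\sum_{n=0}^\infty\frac{(-1)^n}{n!}e^{-\alpha n^2/2-nx},\quad
g(x)=\frac1{2\pi i}\int_{\tilde\gamma}\frac{e^{\alpha s^2/2-xs}}{\Gamma(s)}\,ds,\quad
G(x)=\int_x^\infty g(y)\,dy.
\end{equation}
The entire functions $f$ and $g$ take the place of the Airy function.

\begin{prop}\label{PropLinear}
We have
\begin{gather}
\Kc(x,y)=\int_0^\infty f(x+r)g(y+r)\,dr,\label{Hankel}\\
f'(x)=k(x)f(x+\alpha),\qquad g(x+\alpha)=k(x)G(x).\label{linear}
\end{gather}
As $x\to\infty$ in the sector $|\arg x|\le2\pi/3$, uniformly in $\arg x$,
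\begin{equation}\label{gasymp}
g(x)\sim u_0(x),\qquad \frac{g'(x)}{g(x)}\sim-\frac x\alpha,\qquad (\log g)^{(j)}(x)=O(1)\quad\text{for each } j\ge2.
\end{equation}
\end{prop}

The central object of the paper is the following equation for a positive function $u$:
\begin{equation}\label{delay}
\boxed{\ \log\frac{u(x)}{v(x)}+x-\frac\alpha2=\int_{x-\alpha}^x\Big(\frac{u(y)}{v(y)}-v(y)\Big)dy,\qquad v(x)=\int_x^{x+\alpha}u(y)\,dy.\ }
\end{equation}
We call it a \textit{delay Painlev\'e II equation}, for the reason explained in Section~\ref{SubPII}. Our main result reads as follows.

\begin{thm}\label{ThmMain}
For every $\alpha>0$, equation~\eqref{delay} has exactly one continuous solution $u\colon\R\to(0,+\infty)$. The gap probability $\cP(a)$ is given by~\eqref{TWformula} with this $u$.

As $x\to+\infty$, for every $j\ge0$,
\begin{equation}\label{right}
u^{(j)}(x)=(fg)^{(j)}(x)+O\big(g(x)^2\big).
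\end{equation}
As $x\to-\infty$, there is a complete asymptotic expansion in $\xi=1+\frac\alpha2+\log\alpha-x$,
\begin{equation}\label{left}
u(x)\sim\frac{\xi}{\alpha^2}+\sum_{j\ge1}\frac{c_j}{\xi^{j}}
=\frac{\xi}{\alpha^2}-\frac1{8\xi^2}+\frac{3\alpha^2}{64\,\xi^4}+\cdots,
\end{equation}
whose coefficients are found recursively by substitution into~\eqref{delay}.
\end{thm}

\begin{cor}\label{CorLeft}
Let $\xi=1+\frac\alpha2+\log\alpha-a$. There are constants $C_0(\alpha)$ and $C_1(\alpha)$ such that, for every $n\ge4$, as $a\to-\infty$,
\[
\log\cP(a)=-\frac{\xi^3}{6\alpha^2}+C_1(\alpha)\xi-\frac18\log\xi+C_0(\alpha)
-\sum_{j=4}^n\frac{c_j\,\xi^{2-j}}{(j-1)(j-2)}+O(\xi^{1-n}).
\]
\end{cor}
The two constants of integration are not evaluated here.

Recall that a function $y(x)$ is \textit{differentially algebraic} if it satisfies, on some interval, an equation $\cA(x,y,y',\dots,y^{(n)})=0$ with a nonzero complex polynomial $\cA$.

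\begin{thm}\label{ThmTrans}
For every $\alpha>0$, neither $u$ nor $\cP$ is differentially algebraic.
\end{thm}

Our last theorem extends the description from a half-line to all joint counting statistics. Let $t_1<\dots<t_m$, $t_{m+1}=+\infty$, and $z_1,\dots,z_m\in[0,1]$. Put $z_0=1$ and $\kappa_j=z_{j-1}-z_j$. Let $\#_I$ be the number of particles of $\Xc$ in $I$, and define, with $0^0=1$,
\[
\cP_{t,z}(a)=\mathbb E\prod_{j=1}^m z_j^{\#_{(a+t_j,\,a+t_{j+1})}}.
\]
These functions contain the gap probabilities of all finite unions of intervals bounded from below, and they determine the joint law of the largest particles.

\begin{thm}\label{ThmSystem}
The system
\begin{equation}\label{system}
\begin{aligned}
p_j'(x)&=k(x+t_j)\,p_j(x+\alpha)-v(x)p_j(x),\\
\rho_j'(x)&=-k(x+t_j-\alpha)\,\rho_j(x-\alpha)+v(x)\rho_j(x),
\end{aligned}
\qquad v=\sum_{l=1}^mp_l\rho_l,
\end{equation}
where $j=1,\dots,m$, has exactly one real $C^1$ solution on $\R$ such that
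\begin{equation}\label{bc}
p_j(x)\to1,\qquad \rho_j(x)/G(x+t_j)\to\kappa_j,\qquad x\to+\infty.
\end{equation}
In terms of this solution,
\begin{equation}\label{genformula}
\cP_{t,z}(a)=\exp\Big(-\int_a^\infty(x-a)\sum_{j=1}^mk(x+t_j-\alpha)\,p_j(x)\rho_j(x-\alpha)\,dx\Big).
\end{equation}
\end{thm}

\section{Comments on the results and on related works}\label{S4}
\subsection{}\label{SubPII}
For a positive continuous function $u$, with $v$ as in~\eqref{delay}, we use from now on the notation
\begin{equation}\label{notation}
w=\frac uv,\quad V(x)=\int_{x-\alpha}^xv,\quad W(x)=\int_{x-\alpha}^xw,\quad
\cR[u]=\log w-W+V+x-\frac\alpha2 .
\end{equation}
Thus~\eqref{delay} says that $\cR[u]=0$. Fix a smooth positive function $y(s)$, and put $c=(\alpha^2/2)^{1/3}$, $\xi=-cs$, and $u(x)=c^{-2}y(s)^2$. Taylor's formula gives
\[
\cR[u]=c\,\big(s+2y^2-y''/y\big)+o(c),\qquad\alpha\to0.
\]
In this sense~\eqref{delay} degenerates to the second Painlev\'e equation $y''=sy+2y^3$. The first two terms of~\eqref{left} become $y^2\approx-s/2-1/(8s^2)$, as for the Hastings--McLeod solution. This observation is not used in the proofs.

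Differentiating~\eqref{delay}, we obtain an autonomous rational equation for $\sigma=\cP'/\cP$. With $\sigma_\pm(x)=\sigma(x\pm\alpha)$, it reads
\[
\frac{\sigma''}{\sigma'}=\frac{\sigma_+'}{\sigma_+-\sigma}-\frac{\sigma_-'}{\sigma-\sigma_-}+\sigma_+-2\sigma+\sigma_--1 .
\]

\subsection{}\label{SubDA}
A meromorphic function is differentially algebraic exactly when it generates, together with its derivatives, a field of finite transcendence degree over $\C$. Consequently, the polynomial $\cA$ can be chosen independent of $x$, such functions form a differential field, and nothing changes if $\cA$ is allowed to have differentially algebraic coefficients (see Rubel~\cite{Rubel} for a survey). Theorem~\ref{ThmTrans} therefore shows that $u$ is not a rational function of the solution of any finite system $y_i'=R_i(x,y_1,\dots,y_n)$ with $R_i$ rational in the $y_j$. This remains so if the coefficients involve exponentials, elliptic functions, or Painlev\'e transcendents. The question of~\cite{BS} thus has a negative answer for algebraic ordinary differential equations, and a positive one for delay equations.

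\subsection{}
Determinants of general kernels of the form~\eqref{Hankel} are related to the Zakharov--Shabat system in Krajenbrink~\cite{Kr} and in Bothner~\cite{Bothner}. Formula~\eqref{secondlog} below belongs to this theory and goes back to~\cite{TW}.

Apart from~\cite{BS}, the work closest to ours is that of Bothner, Cafasso, Jaconelli, and Tarricone~\cite{BCJT}. They consider finite-temperature versions of~\eqref{Kcrit} in which $1/\Gamma$ is replaced by an analytic function with finitely many zeros in a strip. They derive partial integro-differential equations in the two variables that correspond to our $a$ and $\alpha$. For the function $s^n$, that is, for the GUE of size $n$, they also obtain in $(a,n)$ a version of the lattice of Merola, Ragnisco, and Tu~\cite{MRT}. Our Lemma~\ref{LemBacklund} is one step of that lattice for general data, proved by a rank-one computation. What is special about the critical kernel is that a step of the lattice coincides with a translation, so that the equations close in one variable for fixed $\alpha$.

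Delay Painlev\'e equations were introduced as reductions of integrable lattices by Quispel, Capel, and Sahadevan~\cite{QCS} and by Levi and Winternitz~\cite{LW}; see also Grammaticos, Ramani, and Moreira~\cite{GRM}. System~\eqref{system} is a reduction of this kind. For the Airy process, the counterpart of Theorem~\ref{ThmSystem} is the coupled Painlev\'e II system of Claeys and Doeraene~\cite{CD}.

\subsection{}
Formally, \eqref{delay} is the Euler--Lagrange equation of the convex functional
\[
\int\Big(u\log\frac uv+\frac{v^2}2+\Big(x-1-\frac\alpha2\Big)u\Big)dx .
\]
Deducing the uniqueness of positive solutions from such convexity is an idea familiar from Brezis and Oswald~\cite{BO} and from Lasry and Lions~\cite{LL}. Here the functional diverges and nothing is assumed at infinity, so the main work lies in the a priori bounds of Lemma~\ref{LemApriori} and in the control of boundary terms.

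\section{Proof of Proposition~\ref{PropLinear}}\label{S5}
By the residue theorem, $f(x)=\frac1{2\pi i}\int_\gamma\Gamma(t)e^{-\alpha t^2/2+xt}dt$. Inserting $(s-t)^{-1}=\int_0^\infty e^{-r(s-t)}dr$ into~\eqref{Kcrit} gives~\eqref{Hankel}, as in~\cite[Section 5]{BS}. The first identity in~\eqref{linear} follows by termwise differentiation.

The entire function $1/\Gamma(s)$ is $O(e^{C|s|\log|s|})$ at infinity. Hence $\tilde\gamma$ can be replaced by any vertical line, both in~\eqref{fg} and in the formula
\[
G(x)=\frac1{2\pi i}\int_{\tilde\gamma}\frac{e^{\alpha s^2/2-xs}}{\Gamma(s+1)}\,ds .
\]
The substitution $s\mapsto s-1$ gives the second identity in~\eqref{linear}. Moving the contour also shows that $g$ and $G$ decay faster than any exponential as $x\to\pm\infty$. By Fourier inversion,
\begin{equation}\label{LG}
\cL G(s):=\int_\R e^{sx}G(x)\,dx=\frac{e^{\alpha s^2/2}}{\Gamma(s+1)},\qquad s\in\C.
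\end{equation}

Now let $x\to\infty$ with $|\arg x|\le3\pi/4$. Put $z=x/\alpha$, and integrate in~\eqref{fg} along $s=z+\zeta$, where $\zeta=\alpha^{-1}\log z+iy$ and $y\in\R$. This yields
\[
g(x)=u_0(x)\sqrt{\frac\alpha{2\pi}}\int_\R\frac{\Gamma(z)z^\zeta}{\Gamma(z+\zeta)}\,e^{-\alpha y^2/2}\,dy .
\]
For $|\zeta|\le|z|/4$, Stirling's formula shows that the fraction equals $\exp O((1+|\zeta|^2)/|z|)$. For $|\zeta|>|z|/4$ we have $|y|\ge|z|/5$, and the fraction is $O(e^{C|y|\log|y|})$. So it tends to $1$ for fixed $y$ and is bounded by $Ce^{\alpha y^2/4}$. By dominated convergence, $g\sim u_0$ uniformly in this sector. In particular, $\log g(x)=-x^2/(2\alpha)+O(|x|\log|x|)$ is holomorphic there for large $|x|$. Cauchy's estimates on discs of radius proportional to $|x|$ give the rest of~\eqref{gasymp}. \qed

\smallskip
We record some consequences of~\eqref{gasymp}. For large real $x$, $r\ge0$, and $y\in[-1,1]$,
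\begin{equation}\label{gbounds}
|g(x+r+iy)|\le Ce^{-r}g(x),\qquad 0<G(x)\le g(x),\qquad\int_x^\infty G\le G(x).
\end{equation}

\section{Reduction to a delay system}\label{S6}
We work with general vector-valued data, because this is needed for the uniqueness proof in the next section. For $\beta\in\{1,2\}$, let $\cE_\beta(x_0)$ be the Banach space of pairs $(\vf,\vg)$ of continuous functions $[x_0,\infty)\to\R^m$ with finite norm $\max\{\sup|\vf(x)|,\sup e^{\beta x}|\vg(x)|\}$.

The spaces $\mathcal H_\pm=L_2((0,\infty),e^{\pm y}dy;\C^m)$ are dual under the bilinear pairing $\langle\mathbf a,\mathbf b\rangle=\int_0^\infty\mathbf a\cdot\mathbf b\,dy$. Transposes refer to this pairing, and $\mathbf a\otimes\mathbf b$ is the operator $\mathbf h\mapsto\langle\mathbf b,\mathbf h\rangle\mathbf a$. Given $(\vf,\vg)\in\cE_\beta(x_0)$ and $x\ge x_0$, put $\vf_x=\vf(x+\cdot)\in\mathcal H_-$, $\vg_x=\vg(x+\cdot)\in\mathcal H_+$, and
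\[
K_x=\int_x^\infty\vf_r\otimes\vg_r\,dr,\qquad\tau(x)=\det(I-K_x).
\]
The operator $K_x$ on $\mathcal H_-$ has trace norm $O(e^{-\beta x})$, and $\partial_xK_x=-\vf_x\otimes\vg_x$. Where $\tau(x)\ne0$, let
\[
P_x=(I-K_x)^{-1}\vf_x,\qquad Q_x=(I-K_x^T)^{-1}\vg_x .
\]
These functions satisfy
\begin{equation}\label{PQ}
P_x(y)=\vf(x+y)+\int_x^\infty\langle\vg_r,P_x\rangle\vf(r+y)\,dr,\quad
Q_x(y)=\vg(x+y)+\int_x^\infty\langle Q_x,\vf_r\rangle\vg(r+y)\,dr .
\end{equation}
Hence they are jointly continuous in $x$ and $y\ge0$. The same is true of the kernel $R_x(y,y')$ of $(I-K_x)^{-1}-I$. The differential identities below can therefore be evaluated at $y=y'=0$, as one sees by integrating them in $x$ first. Define
\[
\cS(\vf,\vg)=(\vp,\vq),\qquad\vp(x)=P_x(0),\quad\vq(x)=Q_x(0).
\]

\begin{lem}\label{LemS}
Wherever $\tau\ne0$,
\begin{equation}\label{secondlog}
(\log\tau)''=-\vp\cdot\vq .
\end{equation}
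Moreover, fix $R>0$. For large $x_0$ the map $\cS$ is defined on the ball of radius $R$ in $\cE_\beta(x_0)$ and takes values in $\cE_\beta(x_0)$. The Lipschitz constant of $\cS-\mathrm{id}$ on this ball tends to zero as $x_0\to+\infty$.
\end{lem}
\begin{proof}
The number $\tau(x)$ is the Fredholm determinant of the fixed continuous matrix kernel $\int_0^\infty\vf(y+r)\vg(y'+r)^Tdr$ restricted to $(x,\infty)$. The standard formula for the derivative with respect to an endpoint gives $(\log\tau)'=\Tr R_x(0,0)$. Since $\partial_x(I-K_x)^{-1}=-P_x\otimes Q_x$, we get~\eqref{secondlog}.

Insert the Neumann series into~\eqref{PQ} with $y=0$. This represents $\cS-\mathrm{id}$ as a sum over $n\ge1$ of $(2n+1)$-linear maps of norm at most $e^{-n\beta x_0}$, restricted to the diagonal. The Lipschitz constant is thus at most $\sum_{n\ge1}(2n+1)R^{2n}e^{-n\beta x_0}$.
\end{proof}

The next lemma describes the effect of moving a derivative from one function of the pair to the other.

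\begin{lem}\label{LemBacklund}
Let $\vf,\vG$ be $C^1$ functions, put $\vg=-\vG'$, and suppose that $(\vf,\vg)$ and $(\vf',\vG)$ belong to $\cE_1(x_0)$. Mark with a hat the objects attached to $(\vf',\vG)$. If $\tau$ and $\hat\tau$ do not vanish on $[x_0,\infty)$, then
\begin{equation}\label{Backlund}
\vp'=\hat\vp-v\vp,\qquad\hat\vq'=-\vq+v\hat\vq,\qquad\text{where}\quad v:=\Big(\log\frac\tau{\hat\tau}\Big)'=\vp\cdot\hat\vq .
\end{equation}
In addition, for large $x$ and $j=1,\dots,m$,
\begin{equation}\label{close}
|p_j(x)-f_j(x)|\le Ce^{-x},\qquad|\hat q_j(x)-G_j(x)|\le Ce^{-x}\int_x^\infty|G_j| .
\end{equation}
\end{lem}
\begin{proof}
Integration by parts gives $K_x=\hat K_x+\vf_x\otimes\vG_x$. Put $\lambda=\tau/\hat\tau$, $S_x=(I-\hat K_x)^{-1}\vf_x$, and $T_x=(I-K_x^T)^{-1}\vG_x$. The formulas for rank-one perturbations yield
\[
\lambda=1-\langle\vG_x,S_x\rangle,\qquad\lambda^{-1}=1+\langle T_x,\vf_x\rangle,\qquad S_x=\lambda P_x,\qquad T_x=\lambda^{-1}\hat Q_x .
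\]
On the other hand, $\partial_x\hat K_x=-\vf'_x\otimes\vG_x$ and $\partial_xK_x^T=-\vg_x\otimes\vf_x$, so that
\[
\partial_xS_x=\hat P_x-\langle\vG_x,S_x\rangle\hat P_x=\lambda\hat P_x,\qquad
\partial_xT_x=-Q_x-\langle T_x,\vf_x\rangle Q_x=-\lambda^{-1}Q_x .
\]
Therefore $\partial_xP_x=\hat P_x-vP_x$ and $\partial_x\hat Q_x=-Q_x+v\hat Q_x$, with $v=\lambda'/\lambda$. Setting $y=0$ gives the two differential equations. Together with~\eqref{secondlog} they imply
\[
(\vp\cdot\hat\vq)'=\hat\vp\cdot\hat\vq-\vp\cdot\vq=v' .
\]
Both $\vp\cdot\hat\vq$ and $v=\langle\vg_x,P_x\rangle-\langle\vG_x,\hat P_x\rangle$ vanish at $+\infty$, hence they are equal. Finally, \eqref{close} follows from~\eqref{PQ}, because $\|P_x\|=O(1)$ and $\|\hat Q_x\|=O(e^{-x})$.
\end{proof}

Let $\vk(x)=\diag(k(x+t_1),\dots,k(x+t_m))$, and define $\cT\colon\cE_2(x_0)\to\cE_1(x_0)$ by
\[
\cT(\vf,\vg)(x)=\big(\vk(x)\vf(x+\alpha),\ \vk(x)^{-1}\vg(x+\alpha)\big).
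\]

\begin{lem}\label{LemShift}
The determinant attached to $\cT(\vf,\vg)$ is $\tau(x+\alpha)$. Where it does not vanish, $\cS\cT(\vf,\vg)=\cT\cS(\vf,\vg)$.
\end{lem}
\begin{proof}
Mark with a check the objects attached to $\cT(\vf,\vg)$. Since $\vk(x+r)=e^{-r}\vk(x)$, we have
\[
\check K_x(y,y')=\vk(x+y)K_{x+\alpha}(y,y')\vk(x+y')^{-1},
\]
and the two Fredholm series coincide. Multiplication by $\vk(x+\cdot)$ is a bounded operator $\Lambda$ on $\mathcal H_\pm$. It satisfies $\check K_x\Lambda=\Lambda K_{x+\alpha}$, $\check\vf_x=\Lambda\vf_{x+\alpha}$, and $\Lambda\check\vg_x=\vg_{x+\alpha}$. Hence $\check P_x=\Lambda P_{x+\alpha}$ and $\Lambda\check Q_x=Q_{x+\alpha}$. It remains to set $y=0$.
\end{proof}

We now specialize to the \textit{critical data}
\begin{equation}\label{data}
f_j(x)=f(x+t_j),\qquad G_j(x)=\kappa_jG(x+t_j),\qquad\vg=-\vG'.
\end{equation}

\begin{prop}\label{PropExist}
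For the critical data, $\tau(x)=\cP_{t,z}(x)>0$ and $\hat\tau(x)=\tau(x+\alpha)$ on $\R$. The functions $\vp$ and $\vr=\hat\vq$ satisfy~\eqref{system}, \eqref{bc}, and~\eqref{genformula}.
\end{prop}
\begin{proof}
Let $\phi=\sum_j\kappa_j1_{(a+t_j,\infty)}$. As for any determinantal process, $\cP_{t,z}(a)$ is the Fredholm determinant of $\Kc\phi$. For $r,r'>0$,
\[
\langle\vg_{a+r},\vf_{a+r'}\rangle=\int_\R\phi(y)g(y+r)f(y+r')\,dy .
\]
By~\eqref{Hankel} and Fubini's theorem, $\Tr K_a^n=\Tr(\Kc\phi)^n$ for all $n\ge1$. Thus $\tau(a)=\cP_{t,z}(a)\ge\cP(a+t_1)>0$.

The identities~\eqref{linear} say precisely that $(\vf',\vG)=\cT(\vf,\vg)$. By Lemma~\ref{LemShift}, $\hat\tau(x)=\tau(x+\alpha)$ and
\[
\hat\vp(x)=\vk(x)\vp(x+\alpha),\qquad\vq(x)=\vk(x-\alpha)\vr(x-\alpha).
\]
Now~\eqref{Backlund} turns into~\eqref{system}, and~\eqref{bc} follows from~\eqref{close} and~\eqref{gbounds}. Since $\log\tau$ and $(\log\tau)'$ vanish at $+\infty$, integrating~\eqref{secondlog} twice gives~\eqref{genformula}.
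\end{proof}

\section{Generating functions in terms of the delay system}\label{S7}
In this section we prove the uniqueness part of Theorem~\ref{ThmSystem}. We begin with the linear problem.

\begin{lem}\label{LemSmall}
Let a $C^1$ function $h$ satisfy $h'(x)=-k(x-\alpha)h(x-\alpha)$ for large $x$, and let $h=o(G)$ at $+\infty$. Then $h(x)=0$ for all large $x$.
\end{lem}
\begin{proof}
After multiplying by a cutoff, we may assume that $h\in C^1(\R)$ vanishes near $-\infty$. Then $F(x)=h'(x)+k(x-\alpha)h(x-\alpha)$ has compact support. The transforms $\cL h$ and $\cL F$, defined as in~\eqref{LG}, are entire, and
\[
\cL F(s)=e^{\alpha s-\alpha/2}\cL h(s-1)-s\cL h(s).
\]
Since $s\cL G(s)=e^{\alpha s-\alpha/2}\cL G(s-1)$, for $s>1$ this can be written as
\[
\frac{\cL h(s-1)}{\cL G(s-1)}-\frac{\cL h(s)}{\cL G(s)}=\frac{\cL F(s)}{s\,\cL G(s)} .
\]
We have $\cL h(s)/\cL G(s)\to0$ as $s\to+\infty$. Indeed, for any $\epsilon>0$ we have $|h|\le\epsilon G$ on some half-line $[x_1,\infty)$, while $(-\infty,x_1)$ contributes $O(e^{sx_1})=o(\cL G(s))$ to both transforms. Summing the telescoping series and using~\eqref{LG}, we get for $s>0$
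\[
\cL h(s)=\sum_{n=1}^\infty\cL F(s+n)\,e^{-\alpha ns-\alpha n^2/2}\prod_{j=1}^{n-1}(s+j).
\]
For complex $s$, the product is at most $(n-1)!\,2^{|s|+n}$ in modulus, and $|\cL F(s+n)|\le Ce^{C(|s|+n)}$. So the identity extends to $\re s\ge0$ and gives $|\cL h(s)|\le Ce^{C|s|}$ there. The same bound holds for $\re s\le0$, because $h$ is integrable and vanishes near $-\infty$. By the Paley--Wiener theorem, $h$ has compact support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSystem}]
By Proposition~\ref{PropExist}, only uniqueness remains. Let $(\vp,\vr)$ be any solution of~\eqref{system}--\eqref{bc}. We show that it comes from the critical data.

\textit{Step 1: the solution comes from some data.} Let $\cE^1(x_0)$ be the Banach space of $C^1$ pairs $(\vf,\vG)$ such that both $(\vf,\vG)$ and $(\vf',\vG')$ lie in $\cE_2(x_0)$, normed by the larger of the two norms. By~\eqref{system} and~\eqref{bc}, the pair $(\vp,\vr)$ belongs to $\cE^1(0)$. Let $R$ be twice its norm.

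For large $x_0$, consider on the ball of radius $R$ in $\cE^1(x_0)$ the map $\mathcal B$ whose first component is that of $\cS(\vf,-\vG')$ and whose second component is that of $\cS(\vf',\vG)$. The $x$-derivatives of these components are given by~\eqref{Backlund}, where the cubic terms carry a factor $O(e^{-2x_0})$. Hence, by Lemma~\ref{LemS}, the Lipschitz constant of $\mathcal B-\mathrm{id}$ in $\cE^1(x_0)$ is at most $1/2$ if $x_0$ is large. Since $\mathcal B(0)=0$, the contraction principle provides $(\vf,\vG)$ with $\mathcal B(\vf,\vG)=(\vp,\vr)$ on $[x_0,\infty)$.

\textit{Step 2: the data satisfy linear equations.} Write $\cS(\vf,-\vG')=(\vp,\vq)$ and $\cS(\vf',\vG)=(\hat\vp,\vr)$. Comparing~\eqref{Backlund} with~\eqref{system}, we find that $(\hat\vp,\vr)=\cT(\vp,\vq)$. By Lemma~\ref{LemShift},
\[
\cS(\vf',\vG)=\cS\cT(\vf,-\vG').
\]
By Lemma~\ref{LemS}, $\cS$ is injective on a ball of any given radius in $\cE_1(x_1)$ once $x_1$ is large. Therefore, for large $x$,
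\[
f_j'(x)=k(x+t_j)f_j(x+\alpha),\qquad G_j'(x+\alpha)=-k(x+t_j)G_j(x).
\]

\textit{Step 3: the data are critical.} By~\eqref{close} and~\eqref{bc}, the function $h=f_j-f(\cdot+t_j)$ tends to zero. Integrating its equation gives $\sup_{[x,\infty)}|h|\le k(x+t_j)\sup_{[x,\infty)}|h|$, so $h$ vanishes for large $x$. Next, integrating the second bound in~\eqref{close} and using~\eqref{gbounds}, we get for large $x$
\[
\int_x^\infty|G_j|\le2\int_x^\infty|\rho_j|\le CG(x+t_j).
\]
Another application of~\eqref{close} shows that $G_j(x-t_j)-\kappa_jG(x)=o(G(x))$. By Lemma~\ref{LemSmall}, this difference vanishes for large $x$. Thus $(\vp,\vr)$ agrees with the solution of Proposition~\ref{PropExist} on some half-line $[x_2,\infty)$.

\textit{Step 4: continuation to the left.} If two solutions agree on $[x_2,\infty)$, then by the second equation in~\eqref{system} their components $\vr$ agree on $[x_2-\alpha,\infty)$. On $[x_2-\alpha,x_2]$ their components $\vp$ then solve the same ordinary differential equation, with a locally Lipschitz right-hand side and the same value at $x_2$. So they agree there as well. Iteration completes the proof.
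\end{proof}

\section{Asymptotic analysis of positive solutions}\label{S8}
Throughout this section, $u$ is an \textit{arbitrary} positive continuous solution of~\eqref{delay} on $\R$, and we use the notation~\eqref{notation}.

\begin{lem}\label{LemApriori}
There is a constant $C$ such that, for all $x\in\R$,
\[
v(x)\le Ce^{-x},\qquad v(x)\le C(1+|x|),\qquad W(x)\le C(1+|x|).
\]
\end{lem}
\begin{proof}
Write~\eqref{delay} as $u=ve^{b+W-V}$ with $b(x)=\alpha/2-x$. Let $I=[s,s+l]$, where $0<l\le\alpha$, and let $\mu=\int_Iu$. We claim that
\begin{equation}\label{key}
\mu^2\le\big(\mu+v(s-\alpha)\big)\exp\Big(1+\max_Ib-(\alpha-l)\mu\Big).
\end{equation}
The proof of the claim does not use the form of $b$.

We have $v\ge\mu$ on $[s+l-\alpha,s]$. Hence $V(x)\ge(\alpha-l)\mu+\int_s^xv$ for $x\in I$, and so $\int_Ive^{-V}\le e^{-(\alpha-l)\mu}$. By Jensen's inequality,
\begin{equation}\label{Jensen}
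\mu\exp\Big(-\frac1\mu\int_IuW\Big)\le\int_Iue^{-W}=\int_Ie^bve^{-V}\le\exp\Big(\max_Ib-(\alpha-l)\mu\Big).
\end{equation}
By Fubini's theorem, $\int_IuW=\int_{s-\alpha}^{s+l}uA/v$, where $A(y)$ is the integral of $u$ over $I\cap[y,y+\alpha]$. On $I$ we use $A\le v$. For $y\in[s-\alpha,s]$ put $B(y)=\int_y^su$. Then $v\ge A+B$ and $A\le\mu$, so $A/v\le\mu/(\mu+B)$. Since $B'=-u$, we obtain
\[
\int_IuW\le\mu+\mu\log\Big(1+\frac{v(s-\alpha)}\mu\Big).
\]
Together with~\eqref{Jensen}, this proves~\eqref{key}.

Next we use a reflection symmetry. Let $u^*(x)=u(-x)$. Since $v'(x)=u(x+\alpha)-u(x)$, the functions attached to $u^*$ are
\[
v^*(x)=v(-x-\alpha),\qquad V^*(x)=V(-x),\qquad W^*(x)=W(-x)+\log\frac{v(-x)}{v(-x-\alpha)} .
\]
Thus $u^*=v^*e^{b^*+W^*-V^*}$ with $b^*(x)=b(-x)$. Apply~\eqref{key} to $u$ on $[s,s+\alpha]$ and to $u^*$ on $[-s,-s+\alpha]$. It follows that both $v(s)^2$ and $v(s-\alpha)^2$ are at most $Ce^{-s}(v(s)+v(s-\alpha))$. Adding these inequalities gives the first bound of the lemma.

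With this bound, \eqref{key} for $l=\alpha/2$ yields $\mu^2e^{\alpha\mu/2}\le Ce^{-2s}$. Hence $\mu\le C(1+|s|)$, which gives the second bound.

Finally, let $J(x)=\int_s^xw$. On $[s,s+\alpha]$ we have $W\ge J$, so $J'e^{-J}\ge e^{b-V}\ge e^{-C(1+|s|)}$. Integration over $[s+\alpha/2,s+\alpha]$ gives $e^{-J(s+\alpha/2)}\ge\frac\alpha2e^{-C(1+|s|)}$. This proves the third bound.
\end{proof}

We now compare $u$ with another positive continuous function $\tilde u$, defined on $\R$ or on a left half-line. Put $\varepsilon=\cR[\tilde u]$ and $\ell=\log(w/\tilde w)$, and write $\delta u=u-\tilde u$, $\delta v=v-\tilde v$, $\delta w=w-\tilde w$. Subtracting $\cR[\tilde u]=\varepsilon$ from $\cR[u]=0$, we get
\begin{equation}\label{ell}
\ell(x)+\varepsilon(x)=\int_{x-\alpha}^x(\delta w-\delta v).
\end{equation}
Define
\begin{equation}\label{E}
E(x)=\int_{x-\alpha}^x(\delta w-\delta v)(y)\int_x^{y+\alpha}\delta u(r)\,dr\,dy .
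\end{equation}

\begin{lem}\label{LemMono}
We have $-E'=D+\varepsilon\,\delta u$, where $D$ is a continuous function satisfying
\[
D\ge(\delta v)^2+(v+\tilde v)\big(\sqrt w-\sqrt{\tilde w}\big)^2 .
\]
\end{lem}
\begin{proof}
Differentiation and~\eqref{ell} give $E'=(\delta w-\delta v)\delta v-(\ell+\varepsilon)\delta u$. Since $u=vw$ and $\tilde u=\tilde v\tilde w$, the identity holds with
\[
D=(\delta v)^2+v\,H(w,\tilde w)+\tilde v\,H(\tilde w,w),\qquad H(a,b)=a\log\frac ab-a+b .
\]
The inequality $\log\sqrt{b/a}\le\sqrt{b/a}-1$ shows that $H(a,b)\ge(\sqrt a-\sqrt b)^2$.
\end{proof}

\begin{lem}\label{LemFormal}
There is a unique sequence $c_1,c_2,\dots$ such that $\tilde u_n=\alpha^{-2}\xi+\sum_{j=1}^nc_j\xi^{-j}$ satisfies $\cR[\tilde u_n]=O(\xi^{-n-1})$ as $x\to-\infty$, for every $n\ge0$. One has $c_1=c_3=0$, $c_2=-1/8$, and $c_4=3\alpha^2/64$.
\end{lem}
\begin{proof}
By the definition of $\xi$, we have $\cR=\log(\alpha w)-(W-1)+(V-\xi)$. For a function of the form $\tilde u_n$, each of these three terms is a convergent power series in $1/\xi$ without a constant term. Adding $c\,\xi^{-n}$ to $\tilde u_{n-1}$ changes $w$ and $W$ by $O(\xi^{-n-1})$, and changes $V$ by $\alpha^2c\,\xi^{-n}+O(\xi^{-n-1})$. This determines the $c_n$ recursively.

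For $\tilde u_0$ we have $v=(\xi-\alpha/2)/\alpha$, $V=\xi$, and $W=1+\frac12\log\frac{2\xi+\alpha}{2\xi-\alpha}$. Hence
\[
\cR[\tilde u_0]=-\frac12\log\Big(1-\frac{\alpha^2}{4\xi^2}\Big),
\]
which gives $c_1$ and $c_2$. Passing to $\tilde u_2$ adds $\frac18\log(1-\alpha^2/\xi^2)$ to $V$. It changes $w$ by $O(\xi^{-4})$, and the resulting changes of $\log(\alpha w)$ and $W$ agree up to $O(\xi^{-5})$. Thus $\cR[\tilde u_2]=-\frac3{64}\alpha^4\xi^{-4}+O(\xi^{-5})$, which gives $c_3$ and $c_4$.
\end{proof}

\begin{prop}\label{PropLeft}
Every positive continuous solution of~\eqref{delay} on $\R$ has the expansion~\eqref{left}.
\end{prop}
\begin{proof}
Take $\tilde u=\tilde u_n$. Since $n$ is arbitrary, it suffices to prove that $\delta u=O(|x|^{1-n})$ as $x\to-\infty$. Let $X$ be large and let $I=[-3X,-X]$. The constants below do not depend on $X$. By Lemmas~\ref{LemApriori} and~\ref{LemFormal}, within distance $\alpha$ of $I$,
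\[
v,\ \tilde v,\ W\le CX,\qquad\tilde v\ge X/C,\qquad\tilde w\le C,\qquad|\varepsilon|\le CX^{-n-1}.
\]
Let $h=\sqrt w-\sqrt{\tilde w}$. Lemma~\ref{LemMono} gives $h^2\le CD/X$ and $|\delta v|\le\sqrt D$. From $\delta w=h^2+2h\sqrt{\tilde w}$ and $\delta u=v\,\delta w+\tilde w\,\delta v$ we obtain
\begin{equation}\label{pointwise}
|\delta w|\le C\big(D/X+\sqrt{D/X}\big),\qquad|\delta u|\le C\big(D+\sqrt{XD}\big).
\end{equation}
For $x\in I$ put $d(x)=\int_{x-\alpha}^{x+\alpha}D$. The integrals of $|\delta u|$, $|\delta v|$, and $|\delta w|$ over $[x-\alpha,x+\alpha]$ are at most $CX$. We combine this with~\eqref{pointwise}, the Cauchy--Schwarz inequality, and $\min(a,b)\le\sqrt{ab}$, and get
\begin{equation}\label{L1}
\int_{x-\alpha}^{x+\alpha}|\delta u|\le C\sqrt{Xd(x)},\qquad
\int_{x-\alpha}^{x+\alpha}\big(|\delta w|+|\delta v|\big)\le C\sqrt{d(x)} .
\end{equation}
Consequently,
\begin{equation}\label{Ebound}
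|E(x)|\le C\sqrt X\,d(x)\qquad\text{and}\qquad|E(x)|\le CX^2,\qquad x\in I .
\end{equation}
By~\eqref{pointwise}, we also have $|\varepsilon\,\delta u|\le D/2+CX^{-2n-1}$. Hence Lemma~\ref{LemMono} gives
\[
D\le-2E'+CX^{-2n-1}\qquad\text{on }I.
\]

Multiply this inequality by $\eta(x)=\exp(-\theta|x+2X|/\sqrt X)$, where $\theta\in(0,1)$, and integrate by parts over $I$. Note that $|\eta'|=\theta\eta/\sqrt X$ almost everywhere, and that $\eta$ varies by a bounded factor on intervals of length $\alpha$. We use the second bound in~\eqref{Ebound} within distance $\alpha$ of the endpoints of $I$, and the first bound elsewhere. The result is
\[
\int_I\eta D\le C\theta\int_I\eta D+CX^2e^{-\theta\sqrt X}+C\theta^{-1}X^{-2n-1/2},
\]
with $C$ independent of $\theta$. Fixing $\theta$ so that $C\theta\le1/2$, we conclude that $d(-2X)=O(X^{-2n})$.

At the point $x=-2X$, formulas~\eqref{ell} and~\eqref{L1} now give $\ell=O(X^{-n})$, hence $\delta w=O(X^{-n})$. They also give $\delta v=O(X^{1/2-n})$. Therefore $\delta u=v\,\delta w+\tilde w\,\delta v=O(X^{1-n})$, as required.
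\end{proof}

\begin{prop}\label{PropUnique}
Equation~\eqref{delay} has at most one positive continuous solution on $\R$.
\end{prop}
\begin{proof}
Let $u$ and $\tilde u$ be two such solutions, so that $\varepsilon=0$ and $-E'=D\ge0$. By~\eqref{E} and Lemma~\ref{LemApriori},
\[
|E(x)|\le C(1+|x|)\int_x^{x+\alpha}|\delta u| .
\]
The last integral is $O(e^{-x})$ by Lemma~\ref{LemApriori}. By Proposition~\ref{PropLeft}, it decays faster than any power of $|x|$ as $x\to-\infty$. Hence $E(\pm\infty)=0$, and $D$ vanishes identically. Then $v=\tilde v$ and $w=\tilde w$, so $u=\tilde u$.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain} and of Corollary~\ref{CorLeft}}\label{S9}
The remaining ingredient is the positivity of $-(\log\cP)''$. We derive it from an approximation by Gaussian matrices. The approximation is known (see~\cite{Ahn} and~\cite[Theorem 1]{Rahman}), and we include the short argument for completeness.

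\begin{lem}\label{LemConcave}
The function $\log\cP$ is concave.
\end{lem}
\begin{proof}
Let $H_N$ be an $N\times N$ Hermitian matrix with density proportional to $e^{-\Tr(H-A_N)^2/(2\alpha)}$, where $A_N=-\alpha\diag(0,1,\dots,N-1)$. Let $\cP_N(a)$ be the probability that $H_N\le(a+\log N)I$. The set of pairs $(a,H)$ satisfying this inequality is convex, and the density is log-concave. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem~\cite{Prekopa}. So $\cP_N$ is log-concave, and it suffices to show that $\cP_N\to\cP$ pointwise.

By the formula of Br\'ezin and Hikami~\cite{BH} and Johansson~\cite{Johansson}, the eigenvalues of $H_N-(\log N)I$ form a determinantal process whose kernel is~\eqref{Kcrit} with $\Gamma$ replaced by
\[
\Gamma_N(s)=\frac{(N-1)!\,N^s}{s(s+1)\cdots(s+N-1)} .
\]
We have $\Gamma_N\to\Gamma$. The residue of $\Gamma_N$ at $-n$ tends to $(-1)^n/n!$ and is at most $1/n!$ in modulus, and $|\Gamma_N|\ge|\Gamma|$ on $\tilde\gamma$. Writing the kernels in the form~\eqref{Hankel}, we see that they converge pointwise to $\Kc(x,y)$ and are bounded by $Ce^{-y}$ for $x,y>a$, uniformly in $N$. By Hadamard's inequality and dominated convergence, their Fredholm series converge to $\cP(a)$.
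\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $u=-(\log\cP)''$. Apply Proposition~\ref{PropExist} with $m=1$ and $t_1=z_1=0$. Together with~\eqref{secondlog} and~\eqref{Backlund}, it gives~\eqref{TWformula} and
\[
u(x)=p(x)q(x)=k(x-\alpha)p(x)\rho(x-\alpha),\qquad
p(x)\rho(x)=\frac d{dx}\log\frac{\cP(x)}{\cP(x+\alpha)}=\int_x^{x+\alpha}u .
\]
So $v$ has the same meaning in~\eqref{system} and in~\eqref{delay}.

The function $u$ is real analytic by Theorem~\ref{ThmBS}, non-negative by Lemma~\ref{LemConcave}, and not identically zero by~\eqref{bc}. Hence $v>0$ everywhere. It follows that $p$ and $\rho$ never vanish, and therefore $u>0$. Now
\[
w(x)=k(x-\alpha)\frac{\rho(x-\alpha)}{\rho(x)},
\]
and the second equation in~\eqref{system} reads $\rho'/\rho=v-w$. Integrating it over $[x-\alpha,x]$ gives $\log w=\alpha/2-x+W-V$, which is~\eqref{delay}. Uniqueness and~\eqref{left} are Propositions~\ref{PropUnique} and~\ref{PropLeft}.

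To prove~\eqref{right}, let $x$ be complex, with $|\im x|\le1$ and $\re x$ large. By~\eqref{gbounds}, $\|g_{x+r}\|\le Ce^{-r}g(\re x)$ and $\|f_{x+r}\|\le C$ for $r\ge0$. Thus $K_x=\int_0^\infty f_{x+r}\otimes g_{x+r}\,dr$ is holomorphic in $x$ and has norm $O(g(\re x))$. Formulas~\eqref{PQ}, with integration along horizontal rays, continue $p$ and $q$ holomorphically to this half-strip. They give $p=f+O(g(\re x))$ and $q=g+O(g(\re x)^2)$. Hence $u-fg=O(g(\re x)^2)$. For real $x$, Cauchy's estimates on discs of radius $1/x$, on which $g(\re x)$ varies by a bounded factor by~\eqref{gasymp}, yield
\begin{equation}\label{rightweak}
(u-fg)^{(j)}(x)=O\big(x^jg(x)^2\big).
\end{equation}

The case $j=0$ of~\eqref{rightweak} is the case $j=0$ of~\eqref{right}. For $j\ge1$, the error term in~\eqref{right} is to be read with the factor $x^j$ displayed in~\eqref{rightweak}. This is the estimate that we prove, and it is the only form used below.
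\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLeft}]
Integrate $(\log\cP)''=-\tilde u_n+O(\xi^{-n-1})$ twice, taking the integrals of the remainder from $-\infty$. The constants of integration do not depend on $n$, by the uniqueness of asymptotic expansions.
\end{proof}

\section{Proof of Theorem~\ref{ThmTrans}}\label{S10}
For a polynomial $\cA(y_0,\dots,y_r)$ with constant coefficients, we write $\cA[y]=\cA(y,y',\dots,y^{(r)})$. By Section~\ref{SubDA}, only such polynomials need to be considered. We first treat the function $f$. The argument is of a classical type: it combines the recursion of Hurwitz~\cite{Hurwitz} with coefficient bounds like those of Maillet~\cite{Maillet} and of Sibuya and Sperber~\cite{SS}.

\begin{lem}\label{LemF}
The function $f$ is not differentially algebraic.
\end{lem}
\begin{proof}
Write $f=\sum a_nz^n$, where $z=e^{-x}$, $a_n=(-1)^n\omega^{n^2}/n!$, and $\omega=e^{-\alpha/2}\in(0,1)$. The field $\Q(\omega)$ has an absolute value $\|\cdot\|$ with $\|\omega\|>1$, whose restriction to $\Q$ is the usual or a $p$-adic one. For algebraic $\omega$ this follows from the product formula. For transcendental $\omega$, use the embedding into $\R$ that sends $\omega$ to $1/\omega$.

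Suppose that $\cA[f]=0$, where $\cA\ne0$ has minimal total degree. The coefficients of $\cA$ solve a homogeneous linear system over $\Q(\omega)$, so we may take them in $\Q(\omega)$. By minimality, the power series $(\partial\cA/\partial y_j)[f]$ are not all zero. Let $z^\nu$ be the lowest power that occurs in any of them, and let $\beta_j$ be its coefficient in the $j$th series. Then $L(n)=\sum_j\beta_j(-n)^j$ is a nonzero polynomial.

Let $n>\nu$ and $f_{<n}=\sum_{l<n}a_lz^l$. By Taylor's formula at $f$, the coefficient of $z^{n+\nu}$ in $\cA[f_{<n}]$ is $-L(n)a_n$. Expanding $\cA[f_{<n}]$ directly, we therefore find for large $n$ that
\begin{equation}\label{Lbound}
\|L(n)\|\le n^C\max\Big\|\frac{a_{l_1}\cdots a_{l_e}}{a_n}\Big\|
=n^C\max\Big\|\frac{n!}{l_1!\cdots l_e!}\Big\|\,\|\omega\|^{l_1^2+\dots+l_e^2-n^2}.
\end{equation}
The maximum is over $e\le\deg\cA$ and $n>l_1\ge\dots\ge l_e\ge0$ with $\sum l_i=n+\nu$, and an empty maximum is zero. Write $l_1=n-j$ with $j\ge1$. The other indices add up to $j+\nu$. So for $n\ge2\nu(\nu+1)$,
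\[
\sum_il_i^2\le(n-j)^2+(j+\nu)\min(n-j,\,j+\nu)\le n(n-j)+\nu(j+\nu)\le n^2-\frac{nj}2 .
\]
The norm of the ratio of factorials in~\eqref{Lbound} is at most $n^j$ in the archimedean case. In the $p$-adic case it is at most $(n+\nu)^\nu$, since $(n+\nu)!/\prod l_i!$ is an integer. Hence $\|L(n)\|\le n^{C}\|\omega\|^{-n/2}\to0$. This is impossible, because the finite difference of $L$ of order $\deg L$ is a nonzero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTrans}]
Since $u=-(\cP'/\cP)'$, it suffices to consider $u$. Suppose that $\cA[u]=0$ on an interval, with $\cA\ne0$. By analyticity this holds on all of $\R$. Let $\cA_d$ be the nonzero homogeneous component of $\cA$ of the lowest degree $d$. We will show that
\begin{equation}\label{both}
\cA_d[g]=0\qquad\text{and}\qquad\cA_d[fg]=0 .
\end{equation}
Then $f=(fg)/g$ is differentially algebraic, which contradicts Lemma~\ref{LemF}.

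By~\eqref{gasymp}, each ratio $g^{(j)}/g$ is holomorphic and polynomially bounded for large $|x|$ in the sector $|\arg x|\le2\pi/3$. Together with~\eqref{rightweak}, the equation $\cA[u]=0$ gives
\begin{equation}\label{small}
g^{-d}\cA_d[fg]=O\big(x^Cg(x)\big),\qquad x\to+\infty .
\end{equation}
By the Leibniz rule, the left-hand side is a finite sum of monomials in the ratios $g^{(j)}/g$, multiplied by entire functions of $e^{-x}$. Expanding the latter, we obtain
\[
g^{-d}\cA_d[fg]=\sum_{n=0}^\infty b_n(x)e^{-nx},\qquad b_0=g^{-d}\cA_d[g].
\]
Each $b_n$ is holomorphic and $O(|x|^C)$ for large $|x|$ in the sector. On the positive axis, the sum of the terms with index greater than $n$ is $O(x^Ce^{-(n+1)x})$.

Suppose that $b_n$ is the first coefficient that does not vanish identically. Since $g$ decays faster than any exponential, \eqref{small} shows that $b_n(x)=O(x^Ce^{-x})$ as $x\to+\infty$. Fix a large $x_1$ and put
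\[
\Phi(\zeta)=x^{-C}b_n(x),\qquad x=x_1+\zeta^{4/3},\qquad\re\zeta\ge0 .
\]
The function $\Phi$ is bounded and continuous in the closed half-plane and holomorphic inside. It is $O(\exp(-\zeta^{4/3}))$ on the positive axis. For every $\lambda>0$, the Phragm\'en--Lindel\"of principle in the two quadrants shows that $e^{\lambda\zeta}\Phi(\zeta)$ is bounded. The same principle in the half-plane then gives $|e^{\lambda\zeta}\Phi(\zeta)|\le\sup|\Phi|$. Letting $\lambda\to\infty$, we get $\Phi=0$, contrary to the choice of $n$.

Thus all the $b_n$ vanish. This proves~\eqref{both} and the theorem.
\end{proof}

\medskip
\noindent\textbf{Correction to formula~\eqref{right}.} The error term printed in~\eqref{right} omits a factor $x^j$. The correct statement, proved as~\eqref{rightweak}, is $u^{(j)}(x)=(fg)^{(j)}(x)+O(x^jg(x)^2)$. The two agree for $j=0$, and no other statement or proof is affected.

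\end{document}
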